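# A short proof of the blow-up and convergence theorems for the Webster scalar curvature flow on the CR sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho [H1] proved long-time existence, $L^p$ convergence of the curvature and a blow-up alternative for the Webster scalar curvature flow on the CR sphere, and deduced convergence of the CR Yamabe flow. We give short proofs of all four results. The first two follow from one differential inequality. The blow-up alternative follows, under weaker hypotheses, from an elementary lemma on linear equations. Convergence at arbitrary energy is proved by adding the volume forms of bubbles, which makes interaction estimates unnecessary.

## 1. The theorem

Let $S=S^{2n+1}\subset\mathbb C^{n+1}$, $n\ge1$, carry its standard contact form $\theta_0$ and probability measure $\sigma$. Put $q=2+2/n$. Integrals and $L^p$ norms refer to $\sigma$ unless another measure is shown.

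To remove constants, we divide Webster curvatures by $R_{\theta_0}=n(n+1)/2$ and multiply time by this number. We also multiply sub-Laplacians and squared horizontal gradients by $4/n^2$. The form $\theta=u^{2/n}\theta_0$ then has volume and curvature
$$d\mu=u^q\,d\sigma,\qquad R=u^{1-q}Lu,\qquad L=1-\Delta_0 .$$
We write $\Delta,\nabla$ for the operators of $\theta$, and $\Delta_0,\nabla_0$ for those of $\theta_0$.

Let $f,u_0$ be smooth and positive, with $\int u_0^q=1$. The Webster scalar curvature flow is
$$u_t=\tfrac n2\,wu,\qquad w=\alpha f-R,\qquad u(0)=u_0,$$
where $\alpha(t)$ is determined by $\int w\,d\mu=0$. Put
$$E=\int R\,d\mu=\alpha\int f\,d\mu,\qquad J=\alpha^nE,\qquad F_p=\int|w|^p\,d\mu .$$

For a CR automorphism $\phi$, the conformal factor of $\phi^*\theta$ is $u_\phi=(u\circ\phi)|\det d\phi|^{1/q}$. Call $v$ *balanced* if $\int x\,v^q=0$. The Folland–Stein Sobolev and Hölder spaces are denoted $S^p_k$ and $C^{k,\lambda}_P$.

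**Theorem.**

**(a)** *The flow exists for all $t\ge0$.*

**(b)** *As $t\to\infty$, $F_p\to0$ for every $1\le p<\infty$, and $\int|\nabla w|^2d\mu\to0$.*

**(c)** *Suppose that*
$$(\max f)^nJ(0)<2. \tag{1}$$
*Every sequence $t_k\to\infty$ has a subsequence along which $\alpha(t_k)\to\alpha_\infty>0$ and one of the following holds.*

* *(i) $u(t_k)\to u_\infty$ in $S^p_2$ for every $p<\infty$. The limit is smooth and positive, and $u_\infty^{2/n}\theta_0$ has curvature $\alpha_\infty f$.*
* *(ii) $\mu(t_k)\rightharpoonup\delta_Q$ for some $Q\in S$. If $\phi_k$ is chosen so that $v_k=u(t_k)_{\phi_k}$ is balanced, then $v_k\to1$ in every $S_2^p$, hence in $C_P^{1,\lambda}$ for every $\lambda<1$. Moreover $\phi_k\to Q$ in $L^2$ and $\alpha_\infty f(Q)=1$.*

**(d)** *If $f$ is constant, then for every $u_0$ the flow converges smoothly to a contact form of constant curvature.*

### Relation to Ho's statements

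Part (c) contains the main theorem proved in [H1], Theorem 4.7. Ho's energy is $E_f=YJ^{1/(n+1)}$, where $Y$ is the CR Yamabe constant. His threshold satisfies $\beta<2^{1/(n+1)}Y(\max f)^{-n/(n+1)}$, so his hypothesis $E_f(u_0)\le\beta$ implies (1). His pinching condition and his assumption that the curvature converges to a function $R_\infty$ are not needed. When the latter holds, $R_\infty=\alpha_\infty f$ in case (i).

Parts (a), (b) and (d) are §2.3, Lemmas 3.2–3.3 and Theorem 5.3 of [H1].

The introduction of [H1] also announces an existence theorem under a Morse index condition (Theorem 1.2). That is the main result of the sequel [H2]. It is not proved in [H1], and we do not prove it here.

### Previous proofs

Ho follows Chen and Xu [CX]. His proof of (b) is a double iteration with five cases. His proof of (c) uses a CR version of the concentration theorem of Schwetlick and Struwe [SS], Aubin's improved inequality, a John–Nirenberg type iteration, a lower bound for the first eigenvalue, and a higher integrability estimate. Later treatments of related flows, such as [M], use Struwe's bubble decomposition [S] instead.

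Part (d) is due to Ho [H0]; see [HSW] for other CR manifolds. At arbitrary energy the established method is Brendle's [B1, B2]. It compares the solution with a sum of bubbles and estimates their interactions; [JXZ] is a recent instance.

### What is new

* Inequality (6) gives both (a) and (b), the latter by an induction over the integers. The induction for $p\le n+1$ appears in [HNZ], which refers to Ho's argument for larger $p$. We show that the same induction continues.
* Lemma 2 replaces all the tools just listed for (c). No bubble decomposition is used there. Its proof draws on the splitting and cut-off ideas of Brezis–Lieb [BL] and Lions [L]. It is followed by the Brezis–Kato argument [BK].
* For (d) we keep Brendle's plan of proving a one-sided Łojasiewicz inequality. We replace the sum of bubbles $\sum b_i$ by $(\sum b_i^q)^{1/q}$, whose energy is bounded by convexity alone (Lemma 4).

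## 2. Standard facts

Let $H=S_1^2$, with inner product $\langle\psi,\chi\rangle=\int\psi L\chi$ and norm $\|\cdot\|$. Let $G$ be the group of operators $\psi\mapsto\psi_\phi$. They preserve $\|\cdot\|$ and $\|\cdot\|_q$. We use the following classical facts, and no lemma of [H1].

**Sobolev inequality** [JL2]. We have $\|\psi\|_q\le\|\psi\|$. By the covariance law $u^{1-q}L(u\psi)=(R-\Delta)\psi$, this is equivalent to
$$\|\psi\|_{L^q(\mu)}^2\le\int(|\nabla\psi|^2+R\psi^2)\,d\mu. \tag{2}$$

**Classification** ([JL2], with the regularity theory of [JL1]). The nonzero nonnegative solutions $v\in H$ of $Lv=v^{q-1}$ are the *bubbles*
$$U_\zeta(x)=(1-|\zeta|^2)^{n/2}\,|1-x\cdot\bar\zeta|^{-n},\qquad \zeta\in\mathbb C^{n+1},\ |\zeta|<1 .$$
They form the $G$-orbit of the constant $1$.

**Linear theory** ([FS]; see [FL] for the spectrum). The embedding $H\subset L^s$ is compact for $s<q$. For $1<p<\infty$, $L:S_2^p\to L^p$ is an isomorphism and $S_2^p\subset W^{1,p}$. Given $\lambda<1$, $S_2^p$ embeds compactly in $C_P^{1,\lambda}$ for large $p$. On spherical harmonics of bidegree $(j,l)$, $L$ acts by $(1+2j/n)(1+2l/n)$. Since the heat kernel of $\Delta_0$ is positive, for each $K\ge0$ there is $c_K>0$ such that
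$$(L+K)^{-1}h\ge c_K\int h\qquad\text{for all }h\ge0. \tag{3}$$

**Parabolic theory.** The flow exists for a short time. Suppose that on $[0,T)$, $T\le\infty$, the solution lies between positive constants and is uniformly Hölder in $(x,t)$, and that $\alpha$ is Lipschitz. Then all derivatives of $u$ are bounded, so the flow continues past $T$ if $T<\infty$. This is the usual bootstrap with the linear Schauder estimates of [BB].

We also need Hersch's balancing argument.

**Lemma 1.** *Let $\Xi:S\to\mathbb R^{2n+2}$ be continuous, with $\Xi(x)\cdot x>0$. For every $\psi\in L^q$ there is $g\in G$ with $\int\Xi\,|g\psi|^q=0$.*

*Proof.* We may assume $\|\psi\|_q=1$. Let $\tau_\zeta$ be the hyperbolic translation of the complex unit ball taking $0$ to $\zeta$. As $\zeta\to\zeta_0\in S$, we have $\tau_\zeta(x)\to\zeta_0$ for all $x\ne-\zeta_0$. Hence the field $\zeta\mapsto\int(\Xi\circ\tau_\zeta)|\psi|^q$ extends continuously to the closed ball, with boundary values $\Xi$. By Brouwer's theorem it has an interior zero. Now change variables. ∎

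Taking $\Xi(x)=x$ shows that the automorphisms in (c)(ii) exist.

## 3. Proof of (a) and (b)

In this section all integrals are with respect to $\mu$, unless $d\sigma$ is written.

### The differential inequality

We have $\partial_t\,d\mu=(n+1)w\,d\mu$, so $\mu$ remains a probability measure. Differentiating $E=\|u\|^2$ gives $E'=n\int Rw$. Differentiating $E=\alpha\int f$, $J=\alpha^nE$ and $R=u^{1-q}Lu$ then gives
$$\alpha'\int f=-\int(nw^2+\alpha fw),\qquad J'=-n(n+1)\alpha^nF_2, \tag{4}$$
$$w_t=\tfrac n2\Delta w+Rw+\alpha'f. \tag{5}$$

Since $E\ge1$ and $J\le J(0)$, both $E$ and $\alpha$ stay between positive constants. By (4), $F_2$ is integrable in time, $\alpha'\le C$, and $|\alpha'|\le C(F_1+F_2)$.

As $Rw=\alpha fw-w^2$, the right side of (5) is negative at any sufficiently large spatial maximum of $w$. Hence $w\le C$. It follows that
$$F_1=2\int w_+\le C,\qquad \big|R-|w|\big|\le C .$$

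For an integer $p\ge2$ put $\psi_p=|w|^{p/2}$ and $D_p=\int|\nabla\psi_p|^2$. By (5),
$$F_p'=-\frac{2n(p-1)}pD_p+(p-n-1)\int R|w|^p+(n+1)\int\alpha f|w|^p+p\alpha'\int f|w|^{p-2}w .$$
Hölder's inequality gives $F_1F_{p-1}\le F_p$ and $F_2F_{p-1}\le F_1F_p$. So the last term is at most $C_pF_p$, and
$$\boxed{F_p'+D_p\le(p-n-1)F_{p+1}+C_pF_p} \tag{6}$$
with $C_p$ independent of time.

### Proof of (a)

Suppose the maximal existence time $T$ is finite, and let constants depend on $T$. From $w\le C$ we get $u\le C$. Since $R\ge-C$, we have $(L+K)u=(Ru^{2/n}+K)u\ge0$ for large $K$. By (3),
$$u\ge c\int u\,d\sigma\ge c'\int u^qd\sigma=c' .$$
The Sobolev inequality for $\theta_0$ therefore gives $\|\psi_p\|^2_{L^q(\mu)}\le C(D_p+F_p)$.

By (6) with $p=n+1$, $F_{n+1}$ is bounded and $D_{n+1}$ is integrable on $[0,T)$. Hence
$$A(t):=\|\psi_{n+1}\|_{L^q(\mu)}^2=\|w\|_{L^{(n+1)^2/n}(\mu)}^{n+1}$$
is integrable on $[0,T)$. For any $p$ and $\varepsilon>0$, Hölder's and Young's inequalities give
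$$F_{p+1}\le A^{\frac1{n+1}}\,\|\psi_p\|_{L^q(\mu)}^{\frac{2n}{n+1}}\,F_p^{\frac1{n+1}}\le\varepsilon(D_p+F_p)+C_\varepsilon AF_p .$$
Thus (6) yields $F_p'\le C(1+A)F_p$, and every $F_p$ is bounded on $[0,T)$.

Consequently $\alpha'$ is bounded, and $u_t$ and $Lu$ are bounded in every $L^p(S)$. So $u\in W^{1,p}(S\times(0,T))$ for all finite $p$, and $u$ is Hölder continuous by Morrey's inequality. The flow continues past $T$, a contradiction. ∎

### Proof of (b)

We use the following fact: a nonnegative integrable function on $[0,\infty)$ tends to $0$ if its derivative is bounded above by an integrable function.

For $2\le p\le n$, (6) gives $F_p'+F_{p+1}\le C_pF_p$. So integrability in time passes from $F_2$ to $F_3,\dots,F_{n+1}$. Since $F_{n+1}'\le CF_{n+1}$, we get $F_{n+1}\to0$.

Now for every $p\geq 2$, Hölder's inequality and (2) give
$$F_{p+1}\le F_{n+1}^{\frac1{n+1}}\|\psi_p\|_{L^q(\mu)}^2\le o(1)\,(D_p+F_{p+1}+F_p).$$
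For large $t$, (6) therefore becomes
$$F_p'+\tfrac12D_p+F_{p+1}\le C_pF_p .$$
By induction all $F_p$ and $D_p$ are integrable, and $F_p\to0$. The remaining exponents follow from Hölder's inequality.

Finally, $D_2=\int|\nabla_0w|^2u^2d\sigma$, so (5) gives
$$D_2'=n\int w|\nabla w|^2-n\int(\Delta w)^2-2\int(Rw+\alpha'f)\Delta w\le C(D_2+F_2+F_4).$$
Hence $D_2\to0$. ∎

## 4. Proof of (c)

**Lemma 2.** *Let $u_k\in H$ satisfy*
$$\|u_k\|_q=1,\qquad Lu_k=P_ku_k,\qquad \limsup_k\int|P_k|^{n+1}<2 .$$
*Then along a subsequence either $u_k$ converges in $L^q$, or $|u_k|^q\sigma$ converges weakly to a Dirac mass.*

*Proof.* Suppose that functions $\psi_k\in H$ and sets $A_k$ satisfy
$$\liminf\|\psi_k\|_q>0,\qquad\|\psi_k\|^2=\int_{A_k}P_k\psi_k^2+o(1). \tag{7}$$
The Sobolev and Hölder inequalities then give $\liminf\int_{A_k}|P_k|^{n+1}\ge1$. So (7) cannot hold for two sequences of sets that are disjoint for each $k$.

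Since $\|u_k\|^2\le\|P_k\|_{n+1}$, we may assume that $u_k\to v$ weakly in $H$, in $L^2$ and almost everywhere. We may also assume that $|u_k|^q\sigma\rightharpoonup\nu$.

*Case $v\ne0$.* Put $r_k=u_k-v$ and $A_k=\{|r_k|>1\}$. By dominated convergence, $v1_{A_k}$ and $r_k1_{S\setminus A_k}$ tend to $0$ in $L^q$. Testing the equation with $v$ and with $r_k$ gives
$$\|v\|^2=\int P_ku_kv+o(1)=\int_{S\setminus A_k}P_kv^2+o(1),$$
$$\|r_k\|^2=\int P_ku_kr_k+o(1)=\int_{A_k}P_kr_k^2+o(1).$$
These cannot both be instances of (7), so $\liminf\|r_k\|_q=0$.

*Case $v=0$.* For smooth $\eta$, testing with $\eta^2u_k$ gives
$$\|\eta u_k\|^2=\int P_k(\eta u_k)^2+\int|\nabla_0\eta|^2u_k^2=\int_{\operatorname{supp}\eta}P_k(\eta u_k)^2+o(1).$$
This is an instance of (7) whenever $\int|\eta|^qd\nu>0$. If the support of $\nu$ contained two points, there would be two such functions $\eta$ with disjoint supports. So $\nu$ is a Dirac mass. ∎

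Let $t_k\to\infty$ and let $\phi_k$ be any automorphisms. Put
$$v_k=u(t_k)_{\phi_k},\qquad h_k=\alpha(t_k)f\circ\phi_k,\qquad w_k=w(t_k)\circ\phi_k .$$
Then $h_k$ lies between positive constants, and
$$Lv_k=P_kv_k,\qquad P_k=(h_k-w_k)v_k^{2/n},\qquad\int|w_k|^pv_k^q=F_p(t_k)\to0. \tag{8}$$

**Lemma 3.** *If $v_k\to v$ in $L^q$, then $v_k\to v$ uniformly and $v>0$. If also $h_k\to h$ in measure, then $v_k\to v$ in every $S_2^p$ and $Lv=hv^{q-1}$.*

*Proof.* We have $|P_k|\le Cv_k^{2/n}+|w_k|v_k^{2/n}$, and the right side converges in $L^{n+1}$. So for each $s\ge1$ there is $M$ with $\|(|P_k|-M)_+\|_{n+1}\le1/(2s)$ for all $k$. Then
$$\|v_k^s\|_q^2\le\|v_k^s\|^2\le s\int v_k^{2s-1}Lv_k\le\tfrac12\|v_k^s\|_q^2+sM\int v_k^{2s}.$$
A bound in $L^{2s}$ thus gives a bound in $L^{qs}$. Hence $v_k$ is bounded in every $L^p$, $p<\infty$. For $p\ge2$,
$$\int|w_kv_k^{q-1}|^p\le F_{2p}(t_k)^{1/2}\Big(\int v_k^{2p(q-1)-q}\Big)^{1/2}\to0 .$$
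Therefore
$$v_k=L^{-1}(h_kv_k^{q-1})+o(1)\quad\text{in every }S_2^p .$$
So $v_k$ is bounded in every $S_2^p$ and converges uniformly. By (3), $v\ge c\int v^{q-1}>0$. If $h_k\to h$ in measure, then $h_kv_k^{q-1}\to hv^{q-1}$ in every $L^p$, which proves the last assertion. ∎

**Proof of (c).** We have
$$\int(\alpha f)^{n+1}d\mu\le(\alpha\max f)^nE\le(\max f)^nJ(0)<2 .$$
By (8), Lemma 2 applies to $v_k$ for every choice of $\phi_k$. Pass to a subsequence with $\alpha(t_k)\to\alpha_\infty$.

First take $\phi_k=\mathrm{id}$. If a subsequence of $u(t_k)$ converges in $L^q$, then Lemma 3 gives (i), the limit being smooth by subelliptic regularity. Otherwise $\mu(t_k)\rightharpoonup\delta_Q$ along a subsequence.

In the second case, choose $\phi_k$ so that $v_k$ is balanced. A Dirac mass on $S$ has nonzero centre of mass. So Lemma 2 shows that a subsequence of $v_k$ converges in $L^q$, say to $v$. By Lemma 3, $v_k\ge c>0$. Hence
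$$\int|\phi_k-Q|^2\le C\int|\phi_k-Q|^2v_k^q=C\int|x-Q|^2d\mu(t_k)\to0 .$$
Thus $h_k$ converges in measure to the constant $h=\alpha_\infty f(Q)$. By Lemma 3, $v_k\to v$ in every $S_2^p$ and $Lv=hv^{q-1}$.

The classification gives $h^{n/2}v=U_\zeta$. Since $\|v\|_q=1$, we get $h=1$. Since $v$ is balanced and $U_\zeta(x)>U_\zeta(-x)$ whenever $\operatorname{Re}(x\cdot\bar\zeta)>0$, we get $\zeta=0$. So $v=1$. This limit does not depend on the last subsequence, and (ii) follows. ∎

This completes the proof of Ho's main theorem.

## 5. Proof of (d)

Without (1), several bubbles could form. Put
$$I(z)=\tfrac12\|z\|^2-\tfrac1q\int|z|^q,\qquad\kappa=\tfrac12-\tfrac1q=\max_{a>0}I(aU_\zeta).$$
The functional $I$ is $G$-invariant and of class $C^2$ on $H$.

**Lemma 4.** *If $b_1,\dots,b_m$ are positive multiples of bubbles and $V=(\sum b_i^q)^{1/q}$, then $I(V)\le m\kappa$.*

*Proof.* The $\ell^q$ norm is convex and homogeneous of degree one, so the chain rule gives $LV\le\sum(b_i/V)^{q-1}Lb_i$. Since $b_i\le V$ and $Lb_i\ge0$, we get $VLV\le\sum b_iLb_i$. Also $V^q=\sum b_i^q$. Hence $I(V)\le\sum I(b_i)\le m\kappa$. ∎

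Call a bounded sequence $\psi_k\in H$ *vanishing* if $\sup_{g\in G}\|g\psi_k\|_2\to0$. The next lemma is the known cocompactness of the Sobolev embedding. We prove it with Aubin's splitting trick [A]; compare its use for optimizing sequences in [F].

**Lemma 5.** *A vanishing sequence tends to $0$ in $L^q$.*

*Proof.* Suppose that $\|\psi_k\|_q^2\le K\|\psi_k\|^2+o(1)$ for every vanishing sequence. This holds for $K=1$. It suffices to show that $K$ can be replaced by $2^{-1/(n+1)}K$.

Vanishing is preserved by applying elements $g_k\in G$ and by multiplying by a fixed Lipschitz function. Let $x_j$ be the real coordinates, with positive and negative parts $x_j^\pm$. By Lemma 1 with $\Xi_j=|x_j|^{q-1}x_j$, we may assume that $\|x_j^+\psi_k\|_q=\|x_j^-\psi_k\|_q$ for all $j$. Since $\sum x_j^2=1$,
$$\|\psi_k\|_q^2\le\sum_j\|x_j\psi_k\|_q^2=2^{-\frac1{n+1}}\sum_{j,\pm}\|x_j^\pm\psi_k\|_q^2\le2^{-\frac1{n+1}}K\sum_{j,\pm}\|x_j^\pm\psi_k\|^2+o(1).$$
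The last sum equals $\|\psi_k\|^2+O(\|\psi_k\|_2^2)=\|\psi_k\|^2+o(1)$. ∎

Every sequence $g_k\in G$ has a subsequence that, as operators on $H$, either converges strongly or converges weakly to $0$. To see this, write $g_k1=U_{\zeta_k}$. If $|\zeta_k|$ stays away from $1$, the automorphisms lie in a compact set. If $|\zeta_k|\to1$, then $|g_k\psi|\le\|\psi\|_\infty U_{\zeta_k}\to0$ in measure for smooth $\psi$.

**Proposition 6.** *Let $z_k\ge0$ be bounded in $H$, with $I(z_k)\to\ell>0$ and $\varepsilon_k=\|I'(z_k)\|_{H^*}\to0$. Then along a subsequence*
$$I(z_k)\le\ell+\tfrac{n+4}2\,\varepsilon_k^2 .$$

*Proof.* **Step 1: extracting bubbles.** Take the largest $m\ge0$ for which, along some subsequence, there are $g_k^1,\dots,g_k^m\in G$ with
$$(g_k^i)^{-1}z_k\rightharpoonup1,\qquad(g_k^i)^{-1}g_k^j\rightharpoonup0\quad(i\ne j).$$
A largest $m$ exists because the bubbles $U_k^i=g_k^i1$ are asymptotically orthonormal and $\langle z_k,U_k^i\rangle\to1$.

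We claim that $r_k=z_k-\sum_iU_k^i$ is vanishing. Otherwise, since $H\subset L^2$ is compact, there are $g_k\in G$ with $g_k^{-1}r_k\rightharpoonup r\ne0$ along a subsequence. Since $(g_k^i)^{-1}r_k\rightharpoonup0$, no subsequence of $(g_k^i)^{-1}g_k$ converges strongly. So $(g_k^i)^{-1}g_k\rightharpoonup0$ for each $i$, and therefore $g_k^{-1}z_k\rightharpoonup r$.

It follows that $r\ge0$ and $Lr=r^{q-1}$. Thus $r=g1$ for some $g\in G$, and $g_k^{m+1}=g_kg$ contradicts the maximality of $m$. This proves the claim.

By Lemma 5, $r_k\to0$ in $L^q$. Hence
$$\|z_k\|^2+o(1)=\int z_k^q=\sum_i\int z_k^{q-1}U_k^i+o(1)=\sum_i\langle z_k,U_k^i\rangle+o(1)\to m .$$
So $\ell=m\kappa$.

For $i\ne j$ we have $\int\min(U_k^i,U_k^j)^q\le\int(U^i_k)^{q-1}U^j_k=\langle U_k^i,U_k^j\rangle\to0$. Also $\sum b_i-\max b_i\le\sum_{i<j}\min(b_i,b_j)$ for $b_i\ge0$. So, uniformly over functions $0\le b_i\le CU_k^i$,
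$$\max_ib_i,\quad\Big(\sum_ib_i^q\Big)^{1/q},\quad\sum_ib_i\qquad\text{differ by }o(1)\text{ in }L^q. \tag{9}$$

**Step 2: the comparison function.** Let $H_0$ be the space of real affine functions on $S$. Let $\Pi$ be the orthogonal projection onto $H_0$, which is the same for $L^2$ and for $H$.

We have $U_\zeta=1+n\operatorname{Re}(x\cdot\bar\zeta)+O(|\zeta|^2)$. By the inverse function theorem, there are a closed ball $\mathcal B\subset H_0$ about $0$ and a smooth family $(B_y)_{y\in\mathcal B}$ of positive multiples of bubbles with
$$B_0=1,\qquad\Pi B_y=1+y.$$
For $\mathbf y=(y_1,\dots,y_m)\in\mathcal B^m$ put $V_k(\mathbf y)=\big(\sum_i(g_k^iB_{y_i})^q\big)^{1/q}$. By (9),
$$V_k(\mathbf y)-z_k=\sum_ig_k^i(B_{y_i}-1)+o(1)\quad\text{in }L^q,$$
uniformly in $\mathbf y$. So the continuous maps
$$\mathbf y\mapsto\Big(\Pi\,(g_k^i)^{-1}\big(V_k(\mathbf y)-z_k\big)\Big)_{i=1}^m$$
converge uniformly to the identity of $\mathcal B^m$. By Brouwer's theorem, for large $k$ they have zeros $\mathbf y_k\to0$. Put $V_k=V_k(\mathbf y_k)$ and $\psi_k=V_k-z_k$. Then $\psi_k\to0$ in $L^q$, and $\psi_k\perp g_k^iH_0$ in $H$ for every $i$.

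**Step 3: convexity between $z_k$ and $V_k$.** Let $e_1,e_2,\dots$ be an $H$-orthonormal basis of $H_0^\perp$ consisting of eigenfunctions of $L$. Their eigenvalues are $1+4/n=\lambda_1\le\lambda_2\le\dots\to\infty$. By a change of variables,
$$\int(U_k^i)^{2/n}\psi_k^2=\|(g_k^i)^{-1}\psi_k\|_2^2=\sum_l\lambda_l^{-1}\langle\psi_k,g_k^ie_l\rangle^2 .$$
Sum over $i$ and fix $N$. The vectors $g_k^ie_l$ with $i\le m$, $l\le N$ are asymptotically orthonormal, so they contribute at most $(\lambda_1^{-1}+o(1))\|\psi_k\|^2$. The other terms contribute at most $m\lambda_N^{-1}\|\psi_k\|^2$. As $N$ is arbitrary,
$$\sum_i\int(U_k^i)^{2/n}\psi_k^2\le\Big(\frac n{n+4}+o(1)\Big)\|\psi_k\|^2 .$$

By (9), the nonnegative functions $z_k+s\psi_k$, $0\le s\le1$, equal $\max_iU_k^i+o(1)$ in $L^q$, uniformly in $s$. So $(z_k+s\psi_k)^{2/n}\le\sum_i(U_k^i)^{2/n}$ up to an error that tends to $0$ in $L^{n+1}$. Thus
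$$I''(z_k+s\psi_k)(\psi_k,\psi_k)=\|\psi_k\|^2-\frac{n+2}n\int(z_k+s\psi_k)^{2/n}\psi_k^2\ge\Big(\frac2{n+4}-o(1)\Big)\|\psi_k\|^2 .$$
For large $k$, Lemma 4 and Taylor's formula give
$$\ell=m\kappa\ge I(V_k)\ge I(z_k)-\varepsilon_k\|\psi_k\|+\frac{\|\psi_k\|^2}{2(n+4)}\ge I(z_k)-\frac{n+4}2\varepsilon_k^2 .\qquad∎$$

**Proof of (d).** We may take $f=1$. Then $\alpha=E$, and $J=E^{n+1}$ decreases to a limit $J_\infty\ge1$. The function $z=E^{n/2}u$ satisfies
$$I(z)=\kappa J,\qquad Lz-z^{q-1}=-E^{n/2}wu^{q-1}.$$
By the Sobolev and Hölder inequalities, $\|I'(z)\|_{H^*}^2\le CF_2$.

By (b), Proposition 6 applies along every sequence of times tending to infinity. So there is no such sequence with $J(t_k)-J_\infty>kF_2(t_k)$. Together with (4), this gives
$$J-J_\infty\le CF_2\le-CJ'\qquad\text{for large }t .$$
Hence $J-J_\infty$ and $\int_t^{t+1}F_2$ decay exponentially. Since $F_1\le F_2^{1/2}$, it follows that $\int_0^\infty F_1\,dt<\infty$.

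Now $\|\partial_t(u^q)\|_1=(n+1)F_1$, so $u(t)$ converges in $L^q$ to some $u_\infty$. Lemma 3, which did not use (1), shows that $u(t)\to u_\infty$ in every $S_2^p$. It also shows that $u_\infty>0$ and that $u_\infty^{2/n}\theta_0$ has constant curvature.

In particular, $u$ stays between positive constants for all time, and every $F_p$ is bounded. As in the proof of (a), $u$ is uniformly Hölder and $\alpha$ is Lipschitz. So all derivatives of $u$ are bounded, and the convergence is smooth. ∎
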